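# Fixed points of normal dilators and $\Pi^1_1$-induction: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund proved over $\mathsf{ACA}_0$ that $\Pi^1_1$-induction along $\mathbb N$ is equivalent to the statement that every normal dilator has a well-founded fixed point. We give a short, self-contained proof. Relative to a suitable fixed point, the $\Pi^1_1$ induction hypothesis "this tree is well-founded" can be strengthened to "this tree has a bounded computable ranking". The stronger hypothesis is arithmetical, so the induction can be carried out in $\mathsf{ACA}_0$.

## 1. Introduction

We reprove the following result, with its original definitions (recalled in Section 2) and its original base theory.

**Theorem** (Freund [3, Theorem 4.10]). *Over $\mathsf{ACA}_0$, the following are equivalent.*

- (i) *Every normal dilator has a well-founded fixed point.*
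- (ii) *The order $\operatorname{Fix}(T)$ is well-founded for every normal dilator $T$.*
- (iii) *Induction along $\mathbb N$ holds for all $\Pi^1_1$-formulas, with parameters.*

### Previous work

The proof in [3] adapts the work of Freund and Rathjen [6] on derivatives of normal functions. It is the only proof of the theorem that I know of. Freund [4] later lifted the argument to $\Pi^1_2$-induction, and Freund and Manca [5] proved an analogue for well partial orders.

The hard implication is (i)⇒(iii). In [3] it has three stages.

1. For a sequence of trees, a dilator $H[n]$ is built to express the $n$-th induction step.
2. These dilators are assembled into a normal dilator by a double dependent sum.
3. The sum of the Kleene–Brouwer orders of all the trees is embedded into a fixed point. The embedding is defined by recursion on codes and verified by a simultaneous induction on three claims, with a case analysis [3, Theorem 3.9].

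The argument in [4] has the same stages, with an effective recursion in the third.

### What is new

The contribution is a simpler proof, which differs in three ways.

- **The third stage is replaced by an ordinary induction.** We show that each tree has *some* ranking computable from one fixed oracle. No sequence of maps is constructed, so no uniformity or recursion principle is needed. Since we use rankings instead of order embeddings, the only inequality to check is that extending a word makes it smaller.
- **One set of words replaces the first two stages.** A one-point tree, placed in front of the given trees, supplies both the witness for normality and the base of the induction.
- **The converse needs no induction on the lengths of terms.** Linearity of $\operatorname{Fix}(T)$ and its decomposition into initial segments follow from the identity $F_{n+1}=D^T(F_n)$ between its stages. This removes the weighted length function and the inductions over pairs and triples of terms in [3, Section 4]. It also removes the extension of the normality witness to infinite orders, which [3] quotes from [6].

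### Ideas taken from earlier work

Our dilator searches simultaneously for a ranking of one tree and a branch of the next. This is a form of the Shoenfield tree. Its use for dilators goes back to Normann [8, Annex 8.E], and versions with embeddings in place of rankings appear in [3], [6] and [2, Lemma 8]. Obtaining normality by sorting on the largest entry is also a known device [7, 3]. An induction on $n$ appears as informal motivation in the introduction of [3]. The construction of a fixed point in $\omega$ stages, and the role of initial segments in it, are taken from [1, 3, 4].

Apart from elementary computability theory, the only result we quote is the Kleene normal form theorem [9, Lemma V.1.4]: for each $\Pi^1_1$-formula $\varphi(n)$ there is a bounded formula $\theta$, with the same parameters, such that $\mathsf{ACA}_0$ proves
$$\varphi(n)\leftrightarrow\forall f\,\exists m\ \theta(f{\restriction}m,n).$$
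Here $f$ ranges over functions $\mathbb N\to\mathbb N$, and $f{\restriction}m=\langle f(0),\dots,f(m-1)\rangle$.

## 2. Definitions and two standard facts

We work in $\mathsf{ACA}_0$. Finite objects are identified with their codes, and $n$ with the order $\{0,\dots,n-1\}$. Embeddings are strictly increasing maps. The definitions concerning dilators are those of [3]; we omit the adjective "coded".

A **prae-dilator** is a functor $T$ from the orders $n$ to linear orders on subsets of $\mathbb N$, with embeddings as morphisms. It comes with a natural assignment of a support $\operatorname{supp}(\sigma)\subseteq n$ to each $\sigma\in T(n)$. Each $\sigma$ must lie in the range of $T(e)$, where $e$ is the embedding into $n$ with range $\operatorname{supp}(\sigma)$. A **normal** prae-dilator also has a natural family of embeddings $\mu_n:n\to T(n)$ with
$$\sigma<\mu_n(m)\iff\operatorname{supp}(\sigma)\subseteq m\qquad(m<n,\ \sigma\in T(n)).$$

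For a linear order $X$, let $D^T(X)$ be the set of pairs $p=\langle a,\sigma\rangle$ such that $a\subseteq X$ is finite and $\sigma\in T(|a|)$ has support $|a|$. For finite $c$ with $a\subseteq c\subseteq X$, put $p^c=T(e)(\sigma)$, where $e:|a|\to|c|$ lists the positions of the elements of $a$ within $c$. Elements $p=\langle a,\sigma\rangle$ and $q=\langle b,\tau\rangle$ are compared by
$$p<q\iff p^{a\cup b}<q^{a\cup b}\ \text{ in }T(|a\cup b|).\tag{1}$$
We call $T$ a **dilator** if $D^T(X)$ is well-founded for every well-order $X$. A **fixed point** of $T$ is a linear order $X$ with an embedding $D^T(X)\to X$.

The set $\operatorname{Fix}(T)$ consists of the terms generated by one rule: if $a$ is a finite set of terms and $\sigma\in T(|a|)$ has support $|a|$, then $\langle a,\sigma\rangle$ is a term. (In [3] it is written $\xi\langle a,\sigma\rangle$.) For terms $p,q$ as above, $p<q$ holds if and only if $<$ is linear on $a\cup b$ and the right side of (1) holds. This definition is a course-of-values recursion, since the code of $\langle a,\sigma\rangle$ exceeds all elements of $a$.

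**Lemma 1.** *Let $T$ be a prae-dilator and $Y$ a linear order.*

- (a) *$D^T(Y)$ is a linear order.*
- (b) *If $T$ is normal and $X$ is an initial segment of $Y$, then $D^T(X)$ is an initial segment of $D^T(Y)$.*

*Proof.* By functoriality, $a\cup b$ may be replaced in (1) by any finite superset $c$. By naturality, $\operatorname{supp}(p^c)$ is the set of positions of $a$ within $c$.

(a) It follows that $p^c$ determines $a$, and then also $\sigma$, because $T(e)$ is injective. So on any three elements, $<$ is the pullback of the linear order $T(|c|)$ along the injection $p\mapsto p^c$, for large enough $c$.

(b) By (1), $D^T(X)$ is a suborder of $D^T(Y)$. Let $p=\langle a,\sigma\rangle$ lie in it and $q=\langle b,\tau\rangle$ outside it. Put $c=a\cup b$ and $m=|c\cap X|<|c|$. Then $\operatorname{supp}(p^c)\subseteq m$ and $\operatorname{supp}(q^c)\not\subseteq m$. Hence $p^c<\mu_{|c|}(m)\le q^c$. ∎

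A **tree** over a set $L$ is a nonempty set of finite words over $L$ that is closed under initial segments. It is **well-founded** if it has no infinite branch. If $L$ is linearly ordered, the **Kleene–Brouwer order** puts $v<w$ when $v$ properly extends $w$, or when $v$ has the smaller letter at the first place where they differ.

**Lemma 2.** *A well-founded tree over a well-order is well-ordered by the Kleene–Brouwer order.*

*Proof.* Suppose that $w_0>w_1>\cdots$ lie in the tree. Call a word *stable* if all but finitely many $w_j$ extend it. The empty word is stable. If $u$ is stable, then from some point on the $w_j$ extend $u$ properly. Their next letters are non-increasing, hence eventually constant. So $u$ has a stable extension by one letter. The stable words are arithmetically definable and pairwise compatible, so they form an infinite branch. ∎

## 3. From a fixed point to induction

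Assume (i). Let $\varphi$ be a $\Pi^1_1$-formula with $\varphi(0)$ and $\forall n\,(\varphi(n)\to\varphi(n+1))$. With $\theta$ from the normal form theorem, define trees over $\mathbb N$ by
$$S_0=\{\langle\rangle\},\qquad S_{n+1}=\{s:\neg\theta(s{\restriction}m,n)\text{ for all }m<|s|\}.$$
Then $\varphi(n)$ holds if and only if $S_{n+1}$ is well-founded. Our assumptions on $\varphi$ give, for all $n$,
$$S_n\text{ is well-founded}\ \Longrightarrow\ S_{n+1}\text{ is well-founded}.\tag{2}$$
We must show that every $S_n$ is well-founded.

Recall that the nodes of these trees are coded by numbers. Say that a partial map $f$ from $\mathbb N$ to a linear order **ranks** a tree $S$ if
$$f(t)<f(s)\quad\text{whenever }s,t\in S\cap\operatorname{dom}f\text{ and }t\text{ properly extends }s.$$
A tree ranked by a total map into a well-order is well-founded.

### The dilator

For a linear order $X$, consider the words
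$$w=\big\langle(x,n),(r_0,s_0),\dots,(r_{k-1},s_{k-1})\big\rangle\qquad(k\ge0)$$
over $X\times\mathbb N$ such that

- (W1) $\langle s_0,\dots,s_{k-1}\rangle\in S_n$;
- (W2) if $n>0$, the finite map $i\mapsto r_i$ ranks $S_{n-1}$;
- (W3) $r_i\le x$ for all $i<k$.

Call $x$ the *head* of $w$. Order $X\times\mathbb N$ lexicographically, and order the words by the Kleene–Brouwer order. Let $W(X)$ consist of these words and a new least element $\bot$.

**Lemma 3.** *The restriction of $W$ to the orders $n$ is a normal dilator, and $D^W(X)\cong W(X)$ for every linear order $X$.*

*Proof.* *Functoriality.* For an embedding $h$, let $W(h)$ fix $\bot$ and apply $h$ to the entries $x,r_0,\dots,r_{k-1}$ of a word. The support of a word is the set of these entries, and the support of $\bot$ is empty. Membership and comparison in $W(X)$ depend on these entries only through their relative order. So $W$ is a functor and supports are natural.

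Write $\operatorname{en}_a:|a|\to X$ for the increasing enumeration of a finite $a\subseteq X$. An element of $W(X)$ with support $a$ equals $W(\operatorname{en}_a)(\sigma)$ for a unique $\sigma\in W(|a|)$, obtained by replacing each entry from $X$ with its position in $a$. This $\sigma$ has support $|a|$. Thus $W$ restricts to a prae-dilator, and $\langle a,\sigma\rangle\mapsto W(\operatorname{en}_a)(\sigma)$ is a bijection $D^W(X)\to W(X)$. The bijection sends $p=\langle a,\sigma\rangle$ to $W(\operatorname{en}_c)(p^c)$ for every finite $c\supseteq a$, so it preserves the order by (1).

*Normality.* The maps $\mu_X(x)=\langle(x,0)\rangle$ form a natural family of embeddings. Since $S_0=\{\langle\rangle\}$, no other word in $W(X)$ begins with $(x,0)$. So $\mu_X(x)$ is the least word with head $x$. Hence $w<\mu_X(x)$ holds exactly when $w=\bot$ or the head of $w$ is below $x$. By (W3), this says that the whole support of $w$ is below $x$.

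*Well-foundedness.* Let $X$ be a well-order. The words in $W(X)$, together with the empty word, form a tree over the well-order $X\times\mathbb N$. Suppose it has an infinite branch $(x,n),(r_0,s_0),(r_1,s_1),\dots$. By (W1), $s_0,s_1,\dots$ is a branch of $S_n$, and so $n>0$. By (W2), the total map $i\mapsto r_i$ ranks $S_{n-1}$, which is therefore well-founded. This contradicts (2). By Lemma 2, $W(X)$ is a well-order. ∎

### The induction

By (i) and Lemma 3, there are a well-order $X$ and an embedding $\xi:W(X)\to X$. Let $Z$ be the join of the order $X$, the map $\xi$ and the family $(S_n)_{n\in\mathbb N}$. Consider the statement

> $R(n)$: some total $Z$-computable map $f:\mathbb N\to X$ ranks $S_n$ and has an upper bound in $X$.

The quantifier over $f$ is a number quantifier over indices of programs with oracle $Z$. So $R(n)$ is arithmetical, and $\mathsf{ACA}_0$ allows us to prove it by induction.

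The constant map with value $\xi(\bot)$ witnesses $R(0)$.

Suppose that $f$ witnesses $R(n)$, with upper bound $x$. For $s=\langle s_0,\dots,s_{k-1}\rangle\in S_{n+1}$, put
$$g(s)=\xi\Big(\big\langle(x,n+1),(f(0),s_0),\dots,(f(k-1),s_{k-1})\big\rangle\Big).$$
The displayed word satisfies (W1)–(W3), because $s\in S_{n+1}$, $f$ ranks $S_n$, and $x$ bounds $f$. On numbers outside $S_{n+1}$, give $g$ the value $g(\langle\rangle)$.

Properly extending $s$ within $S_{n+1}$ properly extends the displayed word. This makes the word smaller, and hence also its image under $\xi$. So $g$ ranks $S_{n+1}$ and is bounded by $g(\langle\rangle)$. It is computable from $f$ and $Z$, hence from $Z$. Thus $g$ witnesses $R(n+1)$.

Therefore $R(n)$ holds for all $n$. Since $X$ is a well-order, every $S_n$ is well-founded, which gives $\forall n\,\varphi(n)$. This proves **(i)⇒(iii)**.

## 4. From induction to a fixed point

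Let $T$ be a normal dilator and write $F=\operatorname{Fix}(T)$. The *height* of a term $\langle a,\sigma\rangle$ is the least number greater than the heights of all elements of $a$. Let $F_n$ be the set of terms of height less than $n$. These sets increase with $n$ and have union $F$. Moreover $F_0=\emptyset$, and $F_{n+1}$ consists of the terms $\langle a,\sigma\rangle$ with $a\subseteq F_n$.

If $<$ is linear on $F_n$, then the definitions of $\operatorname{Fix}(T)$ and $D^T$ give
$$F_{n+1}=D^T(F_n),\tag{3}$$
with the same relation $<$ on both sides. By Lemma 1(a) and arithmetical induction, every $F_n$ is linear. So (3) holds for all $n$, and $F$ is linear. The two definitions now also give
$$F=D^T(F).\tag{4}$$
Thus $F$, with the identity map, is a fixed point of $T$. This proves **(ii)⇒(i)**.

If $F_n$ is an initial segment of $F$, then so is $F_{n+1}$, by (3), (4) and Lemma 1(b). By arithmetical induction, every $F_n$ is an initial segment of $F$.

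Now assume (iii). The statement "$F_n$ is well-founded" is $\Pi^1_1$. It holds for $n=0$, and it passes from $n$ to $n+1$ by (3), since $T$ is a dilator. So it holds for all $n$. A descending sequence in $F$ would stay inside any $F_n$ that contains its first term. Hence $F$ is well-founded. This proves **(iii)⇒(ii)** and completes the proof of the theorem. ∎
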